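\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{hypothesis}{Clique hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\ths}{\theta^*}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\begin{center}
{\LARGE\bf Every tractable penalty is slow:\\[2pt]
Lower bounds for general M-estimators\\[4pt] in sparse linear regression}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In sparse linear regression, the $\ell_0$-penalty predicts at the fast rate $1/n$ on every design, but is hard to optimize. The $\ell_1$-penalty is easy to optimize, but guarantees only the slow rate $1/\sqrt n$. We prove that no penalty chosen independently of the design does substantially better on both counts. Assume the non-uniform form of $\mathsf{FPT}\ne\mathsf{W[1]}$. If a penalized least-squares criterion can be minimized in polynomial time, then its minimizers have the slow rate, up to logarithmic factors, on some design with a polylogarithmically sparse regression vector. The penalty need not be separable, convex, symmetric or monotone. Its weight may be tuned by an oracle, and the minimization algorithm needs to work only on data drawn from the model. A second theorem covers algorithms that do not find a global minimum: for every efficiently computable penalty, either the global minimizer has the slow rate, or every polynomial-time descent method started at the origin does. The proof shows that a penalty which beats the slow rate must have low-dimensional sublevel sets, and that searching such sets is hard even when their elements are dense vectors.
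\end{abstract}

\section{Introduction}

Consider the linear model
\begin{equation}\label{eq:model}
y=X\ths+w,\qquad w\sim N(0,\sigma^2I_n).
\end{equation}
The design $X\in\R^{n\times d}$ is deterministic and \emph{column-normalized}, meaning that every column has Euclidean norm at most $\sqrt n$. The vector $\ths$ lies in $\Ball_0(k)\cap\Ball_1(R)$: it has at most $k$ nonzero entries, and $\ell_1$-norm at most $R$. An estimate $\thh$ is judged by its prediction error $\frac1n\norm{X(\thh-\ths)}^2$.

Two guarantees hold for all such designs~\cite{BRT,RWY}. Best subset selection attains the \emph{fast rate} $\sigma^2k\log(d)/n$, and the Lasso attains the \emph{slow rate} $\sigma R\sqrt{\log(d)/n}$. Both methods minimize a sum of squared residuals plus a penalty, but only the second is known to run in polynomial time. Many other penalties have been proposed with the aim of keeping the accuracy of the first method at the cost of the second. This paper asks whether any penalty can do so.

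\subsection{Lower bounds for particular penalties}

Foygel and Srebro~\cite{FS} and Dalalyan, Hebiri and Lederer~\cite{DHL} showed that the slow rate is unavoidable for the Lasso; see also~\cite{PM}. The closest work to ours is that of Zhang, Wainwright and Jordan~\cite{ZWJ17}, who treat symmetric, monotone, coordinate-separable penalties. On a single design, they show that each such penalty has a local minimum with the slow rate, and that a certain local descent method converges to one. For convex separable penalties their bound applies to global minima.

Their argument splits the objective into two-dimensional problems, so it relies on separability. It also leaves open whether a better algorithm could avoid the bad local minima. Lower bounds for nonseparable penalties are known in other settings~\cite{Bellec,CM}, but they rely on convexity.

\subsection{Complexity-theoretic lower bounds}

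Under worst-case assumptions, hardness is known for estimators whose output is required to be sparse~\cite{ZWJ14,FKT,LMW}. It is also known for global minimization with separable concave penalties~\cite{CGW}. These results do not exclude a tractable penalty whose minimizers are dense and accurate.

For estimators with dense output, Buhai, Ding and Tiegel~\cite{BDT} and Kelner, Koehler, Meka and Rohatgi~\cite{KKMR} give evidence that about $k^2$ samples are needed, based on an average-case conjecture about sparse PCA. When $k$ is polylogarithmic, this is still compatible with a rate of $1/n$ up to logarithms. A connection to lattice problems appears in~\cite{GVV}, and a positive result for random supports in~\cite{CMS}.

\subsection{Main results of this paper}

We allow an essentially arbitrary penalty $\rho:\R^d\to[0,\infty]$. It may depend on $(n,d,k,R,\sigma)$, but not on the data $(X,y)$. Theorem~\ref{thm:main} shows, under a worst-case assumption on finding cliques, that if the penalized criterion can be minimized in polynomial time, then
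\[
\sup_{X}\ \sup_{\ths\in\Ball_0(k)\cap\Ball_1(R)}\ \E\Big[\inf_\lambda\frac1n\norm{X(\thh_\lambda-\ths)}^2\Big]\ \ge\ \frac{1}{\operatorname{polylog}(d)}\cdot\frac{\sigma R}{\sqrt n}
\]
for infinitely many $n$, with $k=\operatorname{polylog}(d)$ and $d=\operatorname{poly}(n)$. Up to logarithms, the Lasso is therefore minimax among tractable penalties. Theorem~\ref{thm:descent} shows that replacing global minimization by a descent method does not help, unless one accepts a criterion whose global minimizer is itself slow.

We do not prove a lower bound for all polynomial-time estimators, as conjectured in~\cite{ZWJ17}. Penalties that depend on the design, which~\cite{ZWJ17} allows in the separable case, are also outside our scope.

Section~\ref{sec:setup} defines the estimators and the complexity assumption. Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them, with three lemmas deferred to the appendices. Section~\ref{sec:discussion} discusses what remains open.

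\section{Background and problem set-up}\label{sec:setup}

By rescaling, we take $\sigma=1$. We write $\norm{\cdot}$ for the Euclidean norm (Frobenius for matrices), and $\Ball(c,t)$ for the closed Euclidean ball of center $c$ and radius $t$. Fix $\beta\in(-\frac12,\frac12]$ and set
\[
R=n^\beta,\qquad B=\text{the smallest power of two that is at least }(\log d)^2,\qquad k=B^5 .
\]
The choice $\beta=0$ gives the unit $\ell_1$-ball. At $\beta=\frac12$ the slow rate no longer tends to zero.

\subsection{Least squares with a general penalty}

A \emph{penalty} is a lower semicontinuous function $\rho:\R^d\to[0,\infty]$ such that $\rho(0)=0$, and $\rho(\theta)=\infty$ whenever $\norm\theta>4^B$. The last condition is a side constraint of superpolynomial radius, which can be appended to any regularizer. The criterion is
\begin{equation}\label{eq:obj}
F(\theta;\lambda)=\norm{y-X\theta}^2+\lambda\rho(\theta).
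\end{equation}
We let $\widehat\Theta_\lambda$ be the set of \emph{near-minimizers}, that is, of vectors $\theta$ with $F(\theta;\lambda)\le\min F(\cdot\,;\lambda)+1$.

\paragraph{Examples:} The definition includes the Lasso, bridge, SCAD and MCP penalties. It also includes sorted and group norms, nonconvex nonseparable penalties such as $\norm\theta_1-\norm\theta$ and the trimmed Lasso, and indicators of closed constraint sets containing the origin. A penalty could equally be a neural network trained in advance on other problems.

\subsection{Computational assumptions}

Algorithms may be randomized and non-uniform. They receive a rational design, and read the response through its binary expansion. Running times are bounded by a single polynomial in the input length, for all $(n,d)$.

A family of penalties $(\rho_{n,d})$ is \emph{computable} if $\rho_{n,d}(\theta)$ can be evaluated to within a factor of two, at rational $\theta$, in polynomial time. A computable family is \emph{tractable} if some polynomial-time algorithm, given $(X,y)$ and a rational $\lambda>0$, returns an element of $\widehat\Theta_\lambda$ with probability at least $2/3$. We require this only when $X$ is column-normalized and $y$ follows model~\eqref{eq:model} with $\ths\in\Ball_0(k)\cap\Ball_1(R)$. The probability includes the noise. Thus a criterion that is hard to minimize on adversarial responses may still be tractable.

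\begin{hypothesis}
For every constant $c$ there is an integer $\kappa$ such that no circuits of size $O(N^c)$ decide whether an $N$-vertex graph contains a clique of size $\kappa$.
\end{hypothesis}

This is the non-uniform form of $\mathsf{FPT}\neq\mathsf{W[1]}$~\cite{DF}. Some assumption is needed, since the $\ell_0$-penalty would be tractable if $\mathsf P=\mathsf{NP}$.

\section{Main results}\label{sec:results}

\subsection{A lower bound for all tractable penalties}

Our first result lets the statistician choose the weight, and the near-minimizer, with full knowledge of $\ths$ and $w$.

\begin{theorem}\label{thm:main}
Assume the clique hypothesis, and let $(\rho_{n,d})$ be tractable. For every sufficiently large integer $\alpha$, there are infinitely many $n$ for which the following holds with $d=n^\alpha$. There are a column-normalized design $X\in\R^{n\times d}$ and a vector $\ths\in\Ball_0(k)\cap\Ball_1(R)$ such that
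\begin{equation}\label{eq:main}
\Prob\Big[\ \inf_{2^{-B}\le\lambda\le2^B}\ \inf_{\theta\in\widehat\Theta_\lambda}\ \frac1n\norm{X(\theta-\ths)}^2\ \ge\ \frac{R}{B^{33}\sqrt n}\ \Big]\ \ge\ \frac12 .
\end{equation}
\end{theorem}

The range of $\lambda$ contains every polynomial scale in $d$. The Lasso is tractable, so the bound is tight apart from the logarithmic factors, which we have not tried to optimize.

For convex penalties, the geometric half of the proof suffices.

\begin{corollary}\label{cor:convex}
Let $\alpha\ge1$ be an integer and $d=n^\alpha$. Without any computational assumption, the conclusion~\eqref{eq:main} holds for all large $n$ and every convex penalty.
\end{corollary}

\subsection{A lower bound for all descent methods}

A nonconvex criterion can be useful even if it cannot be minimized. Under restricted eigenvalue conditions, for example, all stationary points of suitable nonconvex criteria are accurate, and a first-order method finds one~\cite{LW}. Our second result rules out a design-free theory of this kind.

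Call an algorithm a \emph{descent method} if its output satisfies $F(\thh;\lambda)\le F(0;\lambda)+1$. This includes any monotone method started at the origin. It also includes any search, with arbitrary moves and restarts, that returns the best point among the origin and the points it has visited.

\begin{theorem}\label{thm:descent}
Assume the clique hypothesis. Fix a computable family of penalties, positive rational weights $\lambda_{n,d}$ of polynomial bit length, and a polynomial-time descent method. For every sufficiently large integer $\alpha$ and infinitely many $n$, with $d=n^\alpha$, there are a column-normalized $X$ and a vector $\ths\in\Ball_0(k)\cap\Ball_1(R)$ such that one of the following events has probability at least $1/2$:
\begin{enumerate}
\item[(a)] every near-minimizer of $F(\cdot\,;\lambda_{n,d})$ has prediction error at least $R/(B^{33}\sqrt n)$;
\item[(b)] the output of the descent method has prediction error at least $R/(B^{33}\sqrt n)$.
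\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

The proof has two halves. The first shows that if a sublevel set of the penalty is high-dimensional near some point, then on some design the estimator uses it to fit the noise. The second shows that finding an accurate point in a low-dimensional set solves the clique problem.

The first half uses the computation behind Milman's form of Dvoretzky's theorem~\cite[Ch.~11]{Ver}. The role of local Gaussian widths in least squares is familiar from the convex case~\cite{Cha}. The second half is an Occam-type argument in the spirit of~\cite{BEHW,PV}. It is combined with a gap construction based on the threshold-graph idea of Lin~\cite{Lin}, which has also been used for sparse codewords~\cite{Even}.

\paragraph{Parameters:} Let $d=n^\alpha$, and set
\begin{equation}\label{eq:par}
\begin{gathered}
S=\frac{R\sqrt n}{B^{33}},\qquad \Lambda=B^{11}S,\qquad q=\lceil B^{14}S\rceil,\qquad p=B^2q+1,\qquad P=B^2p,\qquad m=B^6q,\\
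r=\sqrt{q/n},\qquad \tau=B^{11}\sqrt{S/n},\qquad \nu=\sqrt n/B^{10},\qquad D=\lfloor d/B^2\rfloor .
\end{gathered}
\end{equation}
Let $a$ be the power of two in $\big(R/(2B^5),\,R/B^5\big]$.

Throughout, $n$ is large in terms of $\alpha$, $\beta$ and the clique size $\kappa$. The threshold and all $o(1)$ terms are uniform in the penalty. The letters $C,c_0$ denote absolute constants that may change from line to line. Note that $S$ grows polynomially in $n$, and that
\[
P\le3B^{18}S\le n,\qquad m\le\min\{n,D\},\qquad r\le\tau/2 .
\]
We call $\theta$ \emph{accurate} if $\norm{X(\theta-\ths)}^2\le S$. To prove~\eqref{eq:main}, it suffices to show that with probability at least $1/2$ no near-minimizer is accurate.

\subsection{Accurate penalties have thin sublevel sets}

All our designs have at most $P$ \emph{active} rows, and are padded to $n$ rows with zeros. Let $\mathcal E$ be the event that the noise on the active rows has norm at most $2\sqrt P$. Then $\Prob[\mathcal E]=1-o(1)$.

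\begin{lemma}\label{lem:level}
Suppose that $\norm{X\ths}^2\le B^3S$ and that $\mathcal E$ holds. Then every accurate $\theta$ with $F(\theta;\lambda)\le F(0;\lambda)+1$ satisfies $\lambda\rho(\theta)\le\Lambda$.
\end{lemma}

\begin{proof}
We have $\lambda\rho(\theta)\le\norm{X\ths+w}^2-\norm{w-X(\theta-\ths)}^2+1$. By Cauchy--Schwarz on the active rows, the right side is at most
\[
B^3S+4\sqrt P\big(\sqrt{B^3S}+\sqrt S\big)+1=O(B^{10.5}S).\qedhere
\]
\end{proof}

We build designs out of blocks. Fix disjoint coordinate sets $I_1,\dots,I_{B^2}$, each of size $D$. A \emph{block} is a pair $(Z,u)\in\R^{p\times D}\times\R^D$ such that:
\begin{itemize}
\item the entries of $Z$ are multiples of $2^{-B}$, and its columns have norm at most $\nu$;
\item $u\in\Ball_0(B^3)\cap\Ball_1(R/B^2)$ and $\norm{Zu}^2\le BS$.
\end{itemize}
A sequence of $j\le B^2$ blocks, placed on $I_1,\dots,I_j$ and on disjoint sets of rows, defines a design $X_j$ and a vector $\ths_j\in\Ball_0(k)\cap\Ball_1(R)$. They satisfy $\norm{X_j\ths_j}^2\le B^3S$. For $j=0$ both are zero.

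A \emph{frame} consists of $j<3B$ blocks and a level $L>0$. Its \emph{slice} is the compact set
\begin{equation}\label{eq:slice}
\K=\big\{\theta_{I_{j+1}}\ :\ \norm{X_j(\theta-\ths_j)}^2\le BS,\ \ \rho(\theta)\le BL\big\}\subset\R^D .
\end{equation}
Write $\W(T)=\E\sup_{z\in T}\langle g,z\rangle$ for the Gaussian width of $T$, with $\W(\emptyset)=0$. We call the slice \emph{thin} if
\begin{equation}\label{eq:thin}
\W\big(M\K\cap\Ball(c,t)\big)\le100\sqrt q\;t
\end{equation}
for every matrix $M$ with $D$ columns of norm at most one, every center $c$, and every $t\ge r$. Informally, a thin slice has dimension $O(q)$ at all scales above $r$.

\begin{lemma}\label{lem:probe}
Suppose that the slice of a frame is not thin. Then $q$ active rows supported on $I_{j+1}$ can be added to $X_j$, giving a column-normalized design with the following property when $\ths=\ths_j$. With probability at least $1/2$, the event $\mathcal E$ holds and, for all $\lambda\le2\Lambda/L$, no element of $\widehat\Theta_\lambda$ is accurate.
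\end{lemma}

\begin{proof}
Let $(M,c,t)$ violate~\eqref{eq:thin}, and let $\Pi$ be the orthogonal projection onto $c^\perp$. The set $V=\Pi\big(M\K\cap\Ball(c,t)\big)$ lies in $\Ball(0,t)$. Removing one direction lowers the width by at most $t$, so $\W(V)\ge99\sqrt q\,t$.

Let $G$ be a standard Gaussian matrix with $q$ rows, and take the new rows to be
\[
Z=\frac{\sqrt q}{\W(V)}\,G\,\Pi M .
\]
With probability $1-o(1)$, all columns of $Z$ have norm at most $2q/\W(V)$. This is at most $\sqrt n$ because $t\ge r$.

Since $\ths_j$ vanishes on $I_{j+1}$, the response on the new rows is pure noise $w'\in\R^q$. Put $f=w'/\norm{w'}$ and $g=G^\top f$, and write $G=fg^\top+G_\perp$. Given $w'$, the vector $g$ is standard Gaussian and independent of $G_\perp$. Choose $v\in V$, as a function of $g$, to maximize $\langle g,v\rangle$. By Gaussian concentration, with probability $1-o(1)$,
\[
|\langle g,v\rangle-\W(V)|\le\sqrt q\,t,\qquad \norm{G_\perp v}\le2\sqrt q\,t,\qquad \big|\norm{w'}-\sqrt q\big|\le\sqrt q/100 .
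\]
Let $\theta^\circ\in\R^d$ satisfy the constraints in~\eqref{eq:slice} and $\Pi M\theta^\circ_{I_{j+1}}=v$. The three bounds give $\norm{Z\theta^\circ_{I_{j+1}}-w'}\le\sqrt q/20$. Hence, on $\mathcal E$ and for $\lambda\le2\Lambda/L$,
\[
F(\theta^\circ;\lambda)\le\norm w^2-0.9q+BS+4\sqrt{PBS}+2B\Lambda\le\norm w^2-q/2 .
\]
On the other hand, every accurate $\theta$ has $F(\theta;\lambda)\ge\norm w^2-4\sqrt{PS}\ge\norm w^2-q/4$, so it is not a near-minimizer. By Fubini's theorem we can fix a suitable $G$.
\end{proof}

An oracle could escape Lemma~\ref{lem:probe} by choosing a large weight. The blocks are there to prevent this.

\begin{proposition}\label{prop:dichotomy}
For every penalty, at least one of the following holds.
\begin{enumerate}
\item[(a)] The bound~\eqref{eq:main} holds for some column-normalized $X$ and some $\ths\in\Ball_0(k)\cap\Ball_1(R)$.
\item[(b)] There is a frame with a thin slice, whose level $L$ is a power of two in $[2^{-B},2^{2B}]$, such that for every choice of a $(j+1)$-st block some $\theta^\circ$ satisfies
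\begin{equation}\label{eq:approx}
\norm{X_{j+1}(\theta^\circ-\ths_{j+1})}^2\le S\qquad\text{and}\qquad\rho(\theta^\circ)\le L .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Given $j$ blocks, let $L_j$ be the smallest power of two, not below $2^{-B}$, such that some $\theta$ has $\norm{X_j(\theta-\ths_j)}^2\le S$ and $\rho(\theta)\le L_j$. Set $L_j=\infty$ if there is none.

Start with $j=0$. As long as $L_j\le2^{2B}$ and some further block gives $L_{j+1}>L_j$, append such a block; stop also upon reaching $j=3B$. Each step at least doubles the level.

Suppose that we stop with $L_j\ge2^{2B}$, as must happen if $j=3B$. On the instance $(X_j,\ths_j)$, every accurate $\theta$ then has $\lambda\rho(\theta)\ge2^{B-1}>\Lambda$ for all $\lambda\ge2^{-B}$. Lemma~\ref{lem:level} gives (a).

Otherwise $j<3B$, and~\eqref{eq:approx} holds with $L=L_j$. If the slice of this frame is thin, we have (b). If not, take the design and the event of Lemma~\ref{lem:probe}. Suppose that $\theta\in\widehat\Theta_\lambda$ is accurate, with $\lambda\le2^B$. By minimality of $L$, either $L=2^{-B}$ or $\rho(\theta)>L/2$. In the first case $\lambda L\le1$, and in the second Lemma~\ref{lem:level} gives $\lambda L\le2\Lambda$. Both cases contradict Lemma~\ref{lem:probe}, so (a) holds.
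\end{proof}

We need two properties of thin slices. The first is a covering bound. By Sudakov's inequality~\cite[Thm.~7.4.1]{Ver}, condition~\eqref{eq:thin} implies that $M\K\cap\Ball(c,t)$ is covered by $e^{Cq}$ balls of radius $t/2$ centered in $M\K$. Since $M\K\subset\Ball(0,\sqrt D\,4^B)$, halving the radius $O(B)$ times gives a set $\Net\subset M\K$ such that
\begin{equation}\label{eq:net}
\log|\Net|\le CBq,\qquad M\K=\bigcup_{c\in\Net}(c+V_c),\qquad 0\in V_c\subset\Ball(0,r),\qquad \W(V_c)\le100\sqrt q\,r .
\end{equation}

The second property is that one block can enforce any number of linear equations on a thin slice. Fix powers of two $\nu_1,\nu_2$ with
\[
\frac{\nu}{8\sqrt p}\le\nu_1\le\frac{\nu}{4\sqrt p},\qquad 20\sqrt S\le\nu_2a\le40\sqrt S .
\]
Given $M$, let $\Xi$ be a matrix of independent random signs with $p-1$ rows. For $i\in[D]$ set
\begin{equation}\label{eq:Z}
Z_i=\begin{bmatrix}\nu_1\,\Xi M\\ \nu_2\,\mathbf e_i^\top\end{bmatrix}.
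\end{equation}

\begin{lemma}\label{lem:sketch}
Let $\K$ be a thin slice, and let $M$ have entries in $B^{-1}\mathbb Z$ and columns of norm at most one. With probability $1-o(1)$, the following holds for all $i$ and all $u\in\Ball_0(B^3)$ with $Mu=0$ and $|u_i|=\norm u_\infty=a$. The pair $(Z_i,u)$ is a block, and every $x\in\K$ with $\norm{Z_i(x-u)}\le7\sqrt S$ satisfies
\[
\norm{Mx}\le\tau/2\qquad\text{and}\qquad|x_i-u_i|\le0.35\,a .
\]
\end{lemma}

\noindent The proof is in Appendix~\ref{app:sketch}.

\subsection{Proof of Corollary~\ref{cor:convex}}

We rule out alternative (b) of Proposition~\ref{prop:dichotomy}. For $i\le m$, apply Lemma~\ref{lem:sketch} with $M=I-\mathbf e_i\mathbf e_i^\top$ and $u=\pm a\mathbf e_i$. By~\eqref{eq:approx}, there are points $x^{i,\pm}\in\K$ whose $i$-th coordinate is within $0.35a$ of $\pm a$, and whose remaining coordinates have total norm at most $\tau$.

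The slice is convex, so it contains the averages $\frac1m\sum_ix^{i,\epsilon_i}$ for all $\epsilon\in\{\pm\}^m$. These lie in $\Ball(0,t)$ with $t=2a/\sqrt m+\tau$. Their Gaussian width is
\[
\frac1m\sum_{i=1}^m\E\max_\pm\,\langle g,x^{i,\pm}\rangle=\frac1m\sum_{i=1}^m\frac{\norm{x^{i,+}-x^{i,-}}}{\sqrt{2\pi}}>\frac a2 .
\]
But $100\sqrt q\,t\le200a/B^3+200R/B^{15}<a/2$, which contradicts thinness. \qed

\subsection{Searching a thin slice is hard}

The elements of a thin slice may be dense, so hardness results for sparse output do not apply directly. We first encode the clique problem in the sparse kernel vectors of a matrix.

\begin{lemma}\label{lem:gap}
Fix $\kappa\ge3$ and let $\Delta=4(\kappa+1)(2\kappa+1)$. Let $\Gr$ be a graph on $N$ vertices, where $n^\Delta\le N\le d^{1/5}$. In randomized time $O(d^2)$ one can construct a matrix $A$ with entries in $\{0,\pm1\}$, at most $d$ rows and $D_0\le D$ columns, together with a partition of its rows into groups. Each column meets two groups and has squared norm at most $B^2-1$. With probability $1-o(1)$:
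\begin{enumerate}
\item[(a)] if $\Gr$ has a $\kappa$-clique, then $Az=0$ for some nonzero $z\in\Ball_0(B^3)$;
\item[(b)] if $\Gr$ has no $\kappa$-clique, then every $z\in\Ball_0(m)$ satisfies
\[
\norm z_\infty\le B\res(z),\qquad\text{where}\quad\res(z)=\sum_{\text{groups }J}\norm{(Az)_J}.
\]
\end{enumerate}
\end{lemma}

In case (b), the matrix may still have many dense kernel vectors. A further randomization keeps them away from any given thin slice. Let $s\in\{\pm1\}^{D_0}$ be uniform, and let $Q\subset[D_0]$ contain each index independently with probability $B^{-4}$. Write $\Pi_Q$ for the coordinate projection onto $Q$, and put
\begin{equation}\label{eq:M}
M=\frac1B\begin{bmatrix}A\operatorname{diag}(s)\\ \Pi_Q\end{bmatrix},
\end{equation}
padded with zero columns to width $D$. Its columns have norm at most one.

\begin{lemma}\label{lem:sound}
Fix a thin slice $\K$, and a matrix $A$ as in Lemma~\ref{lem:gap} that satisfies the inequality in part (b). With probability $1-o(1)$ over $(s,Q)$, every $x\in\K$ with $\norm{Mx}\le\tau$ has $|x_i|<a/2$ for all $i\le D_0$.
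\end{lemma}

\noindent These lemmas are proved in Appendices~\ref{app:gap} and~\ref{app:sound}.

A \emph{finder} for a frame is a randomized circuit with the following property. For every $(j+1)$-st block $(Z,u)$ such that $Zu$ has entries in $2^{-B}\mathbb Z$, given $Z$ and $Zu$ it returns, with probability at least $0.4$, a vector $\thh$ such that
\begin{equation}\label{eq:finder}
\norm{X_{j+1}(\thh-\ths_{j+1})}^2\le49S\qquad\text{and}\qquad\rho(\thh)\le19L .
\end{equation}

\begin{proposition}\label{prop:hard}
Assume the clique hypothesis, and fix a computable family of penalties and a constant $c_1$. For every sufficiently large integer $\alpha$, there are infinitely many $n$ for which no frame with a thin slice and level $L\in[2^{-B},2^{2B}]$ has a finder of size $d^{c_1}$.
\end{proposition}

\begin{proof}
Let $\kappa\ge3$ and $\alpha\ge6\Delta$. Suppose that such frames and finders exist for all large $n$. Given a graph on $N$ vertices, take $n=\lceil N^{5/\alpha}\rceil$. Then $N^5\le d\le2^\alpha N^5$, and $n^\Delta\le N$ for large $N$. The frame depends only on $n$. We hard-wire $X_j$, along with $X_j\ths_j$, $L$ and the parameters~\eqref{eq:par} to polynomial precision.

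Construct $A$, then $M$ by~\eqref{eq:M}, then the matrices $Z_i$ by~\eqref{eq:Z}. For each $i\le D_0$, run the finder on $Z_i$ and the vector $(0,\dots,0,\nu_2a)$. Let $\thh$ be its output and $x=\thh_{I_{j+1}}$. We accept if, for some $i$, we have $|x_i|\ge a/2$ and an approximate evaluation confirms
\begin{equation}\label{eq:test}
\norm{X_j(\thh-\ths_j)}^2\le49S,\qquad\rho(\thh)\le19L,\qquad\norm{Mx}\le\tau/2 .
\end{equation}
The evaluation passes whenever~\eqref{eq:test} holds. It fails unless the three quantities are at most $BS$, $BL$ and $\tau$ respectively. This can be done in polynomial time because $\rho$ is computable.

\emph{The graph has no $\kappa$-clique.} Acceptance would give $x\in\K$ with $\norm{Mx}\le\tau$ and $|x_i|\ge a/2$. By Lemmas~\ref{lem:gap}(b) and~\ref{lem:sound}, this has probability $o(1)$, whatever the finder does.

\emph{The graph has a $\kappa$-clique.} Take $z$ from Lemma~\ref{lem:gap}(a), and let $i$ index a coordinate of largest magnitude. With probability at least $1-1/B$, the set $Q$ misses the support of $z$. Then the multiple $u$ of $\operatorname{diag}(s)z$ with $u_i=a$ satisfies $Mu=0$ and $Z_iu=(0,\dots,0,\nu_2a)$. By Lemma~\ref{lem:sketch}, with probability $1-o(1)$ the pair $(Z_i,u)$ is a block. The finder then achieves~\eqref{eq:finder} with probability at least $0.4$. In that case $x\in\K$, and Lemma~\ref{lem:sketch} shows that we accept.

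Repeating the test and fixing the random bits gives a deterministic circuit for $\kappa$-clique of size $O(N^c)$. The exponent $c$ depends only on $c_1$ and on the cost of evaluating $\rho$, and not on $\kappa$ or $\alpha$. Choosing $\kappa$ for this $c$ as in the clique hypothesis gives a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the conclusion fails for all large $n$. Then Proposition~\ref{prop:dichotomy}(b) supplies a frame with a thin slice. We turn the minimization algorithm into a finder for this frame.

Let $\gamma=\lceil\sqrt{P/S}\rceil\le B^{10}$. For any $(j+1)$-st block, the design $X=\gamma X_{j+1}$ is column-normalized. From $Zu$ and the hard-wired vector $X_j\ths_j$, we can sample $y=X\ths_{j+1}+w$. More precisely, we can sample the polynomially many bits that the algorithm reads, up to total variation error $o(1)$. This is an instance of model~\eqref{eq:model}, and we run the algorithm on it with $\lambda=P/L$.

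With probability at least $2/3-o(1)$, the event $\mathcal E$ holds and the output $\thh$ is a near-minimizer. Let $\bar w$ equal $w$ on the active rows and zero elsewhere. Comparing $\thh$ with the vector $\theta^\circ$ from~\eqref{eq:approx} gives
\[
\norm{\bar w-X(\thh-\ths_{j+1})}^2+\frac PL\,\rho(\thh)\le\big(2\sqrt P+\gamma\sqrt S\big)^2+P+1\le19P .
\]
Hence $\rho(\thh)\le19L$ and $\gamma\norm{X_{j+1}(\thh-\ths_{j+1})}\le(\sqrt{19}+2)\sqrt P\le7\sqrt P$. This implies~\eqref{eq:finder}.

The finder has size $d^{c_1}$, with $c_1$ independent of $\alpha$. For large $\alpha$, this contradicts Proposition~\ref{prop:hard}. \qed

\subsection{Proof of Theorem~\ref{thm:descent}}

Absorb the weight into the penalty, so that $\lambda=1$. Consider the frame with no blocks and level $L=\Lambda$. If its slice is not thin, Lemma~\ref{lem:probe} gives conclusion (a), with $\ths=0$.

Suppose that the theorem fails for all large $n$. Then this slice is thin. Moreover, on the instance defined by any single block, the descent method is accurate with probability greater than $1/2$. When it is accurate and $\mathcal E$ holds, Lemma~\ref{lem:level} gives $\rho(\thh)\le L$. Sampling $y$ and running the descent method is therefore a finder of polynomial size. For large $\alpha$, this contradicts Proposition~\ref{prop:hard}. \qed

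\section{Discussion}\label{sec:discussion}

The slow rate of penalized least squares does not come from separability, from convexity, or from a particular optimization method. A penalty that predicts well on every design must confine its estimates to a low-dimensional set. Searching such a set is hard for the same reason that searching the sparse vectors is hard.

Several questions remain. The first concerns penalties that depend on the design, including data-dependent column weights and the lifted relaxations proposed for study in~\cite{ZWJ17}. Our proof evaluates one penalty on several designs, so it does not apply to them. For unrestricted estimators, there are known obstacles to basing hardness on worst-case assumptions~\cite{ABX}. Our results do show that an efficient criterion which improves on the Lasso must use the design for more than measuring the fit.

Second, our reduction needs the clique size to be constant. It would be interesting to replace the clique hypothesis by $\mathsf{NP}\not\subset\mathsf{P/poly}$, perhaps at the price of sparsity $n^\varepsilon$. Finally, we take $d$ to be a large power of $n$. Corollary~\ref{cor:convex} holds already for $d=n$, and we do not know whether Theorem~\ref{thm:main} does.

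\appendix

\section{Proof of Lemma~\ref{lem:sketch}}\label{app:sketch}

By sub-Gaussian concentration and a union bound, all columns of $\Xi M$ have norm at most $2\sqrt p$ with probability $1-o(1)$. Since $\sqrt S\le R\sqrt n/B^{16}$, we also have $\nu_2\le80B^5\sqrt S/R\le\nu/2$. Thus the columns of $Z_i$ have norm at most $\nu$. Its entries are multiples of $2^{-B}$, because $\nu_1/B$ and $\nu_2$ are powers of two exceeding $2^{-B}$. Finally, $\norm u_1\le B^3a\le R/B^2$ and $\norm{Z_iu}^2\le1600S\le BS$. So $(Z_i,u)$ is a block.

Let $T=\{z/\norm z:z\in M\K,\ \norm z\ge r\}$, and use the covering~\eqref{eq:net}. If $z=c+v$ with $v\in V_c$ and $\norm z\ge r$, then $\norm c\le2\norm z$. Hence
\[
\sup_{f\in T}|\langle g,f\rangle|\le2\max_{c\in\Net\setminus\{0\}}\frac{|\langle g,c\rangle|}{\norm c}+\frac1r\max_{c\in\Net}\ \sup_{v\in V_c}|\langle g,v\rangle| .
\]
By~\eqref{eq:net} and Gaussian concentration, the right side has expectation at most $C\sqrt{Bq}$. The matrix deviation inequality~\cite[Thm.~9.1.1]{Ver} states that
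\[
\E\sup_{f\in T}\Big|\norm{\Xi f}-\sqrt{p-1}\Big|\le C\,\E\sup_{f\in T}|\langle g,f\rangle| .
\]
Since $p>B^2q$, Markov's inequality shows that, with probability $1-o(1)$, we have $\norm{\Xi f}\ge\sqrt p/2$ for all $f\in T$.

Now let $x\in\K$ with $\norm{Z_i(x-u)}\le7\sqrt S$. Either $\norm{Mx}<r\le\tau/2$, or
\[
\norm{Mx}\le\frac{14\sqrt S}{\nu_1\sqrt p}\le\frac{112\sqrt S}{\nu}\le\frac\tau2 .
\]
The last row of $Z_i$ gives $|x_i-u_i|\le7\sqrt S/\nu_2\le0.35a$. \qed

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

\subsection{Construction}

Let $E=\binom\kappa2$. Let $\ell=\Theta(\log N)$ be an even integer, with a large implied constant depending on $\kappa$, and set
\[
h=(E-\tfrac12)\,\ell,\qquad\eta=\frac1{4\sqrt E\,h\Delta},\qquad h'=\lceil6\eta^{-2}\log N\rceil .
\]
We make three independent random choices.
\begin{enumerate}
\item[(i)] For each edge $e$ of $\Gr$, draw a random sign matrix $\Psi_e\in\{\pm1\}^{h\times\ell}$.
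\item[(ii)] For each $b\in[N]$, draw a random sign vector $\phi_b\in\{\pm1\}^{h'}$.
\item[(iii)] For each $b\in[N]$, draw a set $U_b$ that contains each vertex independently with probability $\pi=N^{-2/(2\kappa+1)}$.
\end{enumerate}

Rudelson and Vershynin~\cite{RV} show that the smallest singular value of an $h\times h_0$ random sign matrix, with $h\ge h_0$, is at most $\varepsilon(\sqrt h-\sqrt{h_0-1})$ with probability at most $(C\varepsilon)^{h-h_0+1}+e^{-c_0h}$. Apply this with $h_0\le(E-1)\ell=h-\ell/2$ and a small constant $\varepsilon$, and take a union bound over at most $N^{2E}$ sets of edges. With probability $1-o(1)$,
\begin{equation}\label{eq:sv}
\text{every concatenation of at most $E-1$ distinct $\Psi_e$ has smallest singular value at least $1$.}
\end{equation}
By Hoeffding's inequality, with probability $1-o(1)$ we also have
\begin{equation}\label{eq:inc}
|\langle\phi_b,\phi_{b'}\rangle|\le\eta h'\qquad\text{for all }b\ne b'.
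\end{equation}

Call a pair $(b,e)$ \emph{allowed} if $e$ is an edge of $\Gr$ with both ends in $U_b$. A vector $z\in\R^{D_0}$ consists of one component $z_{b,e}\in\R^\ell$ for each allowed pair. The matrix $A$ has one group of rows for each index $b$ and one for each edge $e$:
\[
(Az)_b=\sum_e\Psi_ez_{b,e}\in\R^h,\qquad(Az)_e=\sum_b\phi_bz_{b,e}^\top\in\R^{h'\times\ell}.
\]
There are at most $N^3\ell\le D$ columns and at most $d$ rows. Each column meets two groups, and has squared norm $h+h'=O(\log^3N)\le B^2-1$.

\subsection{Proof of part (a)}

Fix a $\kappa$-clique. The number of sets $U_b$ that contain it is binomial with mean $N\pi^\kappa=N^{1/(2\kappa+1)}$. So it exceeds $h'$ with probability $1-o(1)$. Choose $h'+1$ such indices, and scalars $\chi_b$, not all zero, with $\sum_b\chi_b\phi_b=0$.

Since $E\ell>h$, there are vectors $\xi_e\in\R^\ell$, indexed by the edges of the clique and not all zero, with $\sum_e\Psi_e\xi_e=0$. Set $z_{b,e}=\chi_b\xi_e$ on these pairs and $z_{b,e}=0$ elsewhere. Then $z\neq0$ and $Az=0$. It has at most $(h'+1)E\ell=O(\log^4N)\le B^3$ nonzero entries.

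\subsection{Proof of part (b)}

Call a nonempty set of at most $2m$ incidences $(v,b)$, with $v\in U_b$, \emph{dense} if every index in it occurs at least $\kappa+1$ times and every vertex in it occurs at least $\Delta$ times. A dense set of size $i$ involves at most $i/(\kappa+1)$ indices and $i/\Delta$ vertices. Note that
\[
\frac2{2\kappa+1}-\frac1{\kappa+1}=\frac4\Delta\qquad\text{and}\qquad m\le n\le N^{1/\Delta}.
\]
The probability that a dense set exists is therefore at most
\[
\sum_{i=1}^{2m}N^{i/(\kappa+1)+i/\Delta}\,i^{2i}\,\pi^i\le\sum_{i\ge1}\big(4m^2N^{-3/\Delta}\big)^i=o(1).
\]
Assume that there is none, and that~\eqref{eq:sv} and~\eqref{eq:inc} hold.

We claim that in every nonempty set of at most $m$ allowed pairs, some occurring index lies in fewer than $E$ pairs, or some occurring edge lies in fewer than $\Delta$ pairs. Suppose not. Since $\Gr$ has no $\kappa$-clique, any $E$ distinct edges cover at least $\kappa+1$ vertices. So the incidences $(v,b)$, where $v\in e$ and $(b,e)$ is in the set, would form a dense set.

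Let $z\in\Ball_0(m)$, and consider the pairs with $z_{b,e}\ne0$. Repeatedly pick an index or edge as in the claim, assign to it the remaining pairs that contain it, and delete those pairs. In the end each index owns at most $E-1$ pairs, and each edge owns at most $\Delta$. Let $\mu_1$ and $\mu_2$ be the sums of $\norm{z_{b,e}}$ over the pairs owned by indices and by edges respectively, and let $\mu=\mu_1+\mu_2$.

Fix an index $b$. Each $\Psi_e$ has operator norm at most $h$, so~\eqref{eq:sv} gives
\[
\sum_{e:\ b\text{ owns }(b,e)}\norm{z_{b,e}}\le\sqrt E\,\Big(\norm{(Az)_b}+h\sum_{e:\ e\text{ owns }(b,e)}\norm{z_{b,e}}\Big).
\]
Summing over $b$ yields $\mu_1\le\sqrt E\,\big(\sum_b\norm{(Az)_b}+h\mu_2\big)$.

Next, multiplying $(Az)_e$ on the left by $\phi_b^\top/h'$ and using~\eqref{eq:inc} gives
\[
\norm{z_{b,e}}\le\norm{(Az)_e}+\eta\sum_{b'}\norm{z_{b',e}} .
\]
Summing over the pairs owned by edges yields $\mu_2\le\Delta\big(\sum_e\norm{(Az)_e}+\eta\mu\big)$.

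Together the two bounds give
\[
\mu\le2\sqrt E\,h\Delta\,\big(\res(z)+\eta\mu\big)=\frac{\res(z)}{2\eta}+\frac\mu2 .
\]
Thus $\norm z_\infty\le\mu\le\res(z)/\eta$. Since $1/\eta=O(\log N)\le B$, the proof is complete. \qed

\section{Proof of Lemma~\ref{lem:sound}}\label{app:sound}

Restrict all vectors to their first $D_0$ coordinates, and take the covering~\eqref{eq:net} for this restriction map. The covering does not depend on $(s,Q)$. For $c\in\Net$, let $H=H(c)$ index the $m$ largest coordinates of $c$ in magnitude (all of them if $D_0\le m$), and let $T$ be its complement. Subscripts $H$ and $T$ denote restriction with zeros elsewhere, and $\circ$ denotes the entrywise product. We establish two events that hold for all $c\in\Net$ at once.

\paragraph{The set $Q$ detects the tail:} Suppose that $c_T\ne0$. Let $t>0$ be the $m$-th largest magnitude in $c$, and let $\omega_i=\min\{c_i^2,t^2\}$. Then $\sum_i\omega_i\ge\max\{mt^2,\norm{c_T}^2\}$. By the Chernoff bound, $\sum_{i\in Q}\omega_i\ge\frac12B^{-4}\sum_i\omega_i$ except with probability $\exp(-m/(8B^4))=\exp(-B^2q/8)$. Since $\log|\Net|\le CBq$, with probability $1-o(1)$,
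\begin{equation}\label{eq:tail}
\norm{c_T}^2\le2B^4\norm{\Pi_Qc}^2\qquad\text{for all }c\in\Net .
\end{equation}

\paragraph{The signs prevent cancellation:} Fix $c$ and condition on $s_H$. Let $\zeta$ be obtained from $A(s\circ c_H)$ by scaling each nonzero group to unit norm, and let $\xi=A^\top\zeta$. Each column of $A$ meets two groups and has norm at most $B$. Therefore
\[
\langle\xi,s\circ c_H\rangle=\res(s\circ c_H),\qquad\norm\zeta\le\sqrt{2m},\qquad\norm\xi_\infty\le2B .
\]
Consider
\[
\Phi=\sup_{v\in V_c}\big|\langle\xi,\ s\circ(c+v)_T\rangle\big| .
\]
This is a convex function of the independent signs $s_T$, with Lipschitz constant at most $2B(\norm{c_T}+r)$. The contraction principle and the comparison of Rademacher with Gaussian averages give
\[
\E\,\Phi\le2B\norm{c_T}+CB\,\W(V_c)\le2B\norm{c_T}+CB\sqrt q\,r .
\]
By Talagrand's inequality~\cite[Thm.~5.2.16]{Ver}, $\Phi$ exceeds its mean by more than $\sqrt m$ Lipschitz constants with probability at most $2e^{-c_0m}$. Since $m=B^6q$, a union bound shows that with probability $1-o(1)$,
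\begin{equation}\label{eq:signs}
\Phi\le CB\sqrt m\,\big(\norm{c_T}+r\big)\qquad\text{for all }c\in\Net .
\end{equation}

\paragraph{Conclusion:} Assume~\eqref{eq:tail} and~\eqref{eq:signs}. Let $x=c+v$, with $v\in V_c$, satisfy $\norm{Mx}\le\tau$. Then $\norm{\Pi_Qc}\le B\tau+r\le2B\tau$, so~\eqref{eq:tail} gives $\norm{c_T}\le3B^3\tau$. We also have $\norm{A(s\circ x)}\le B\tau$. Writing $c_H=x-v_H-(c+v)_T$, we obtain
\[
\res(s\circ c_H)\le\norm\zeta\,\norm{A(s\circ x)}+\norm{\xi_H}\,r+\Phi\le CB^4\sqrt m\,\tau .
\]
By~\eqref{eq:par}, $\sqrt m\,\tau\le2B^{21}S/\sqrt n=2R/B^{12}$. The vector $s\circ c_H$ is $m$-sparse, so Lemma~\ref{lem:gap}(b) gives
\[
\norm x_\infty\le\norm{c_H}_\infty+r\le B\res(s\circ c_H)+r\le\frac{CR}{B^7}<\frac a2 .
\]
This proves the lemma. \qed

\end{document}
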